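# Interpolated logarithmic derivative bound on quantum state estimation as an optimal approximation of the Holevo bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Yamagata's maximum logarithmic derivative bound equals the Holevo bound for two parameters. For more parameters it is only guaranteed to reach 3/4 of the Holevo bound, and the known exact formulas use a continuum of Fisher information matrices or matrices selected by solving the Holevo problem itself. In this paper, we determine how accurately $N$ monotone metrics, fixed in advance, give the Holevo bound. If their Cramér–Rao inequalities are imposed jointly, the best possible factor is exactly $\sec^2\frac{\pi}{2N+2}$. We then introduce an interpolated logarithmic derivative bound, built from explicit linear combinations of $N$ logarithmic derivative Fisher matrices. Its relative error is at most $(32+o(1))e^{-\pi\sqrt N}$, uniformly in the model, the number of parameters and the weight. We show that no function of $N$ such matrices does better, including the constant 32. We also show that no choice of $N$ arbitrary monotone metrics improves the order $e^{-\pi\sqrt N}$.

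## 1 Introduction

Let $\{\rho_\theta;\ \theta\in\Theta\subset\mathbb R^d\}$ be a smooth family of density operators on a finite dimensional Hilbert space. We fix an interior point $\theta_0$, omit it from the notation, and assume that the derivatives $\partial_i\rho$ are linearly independent. For a real weight matrix $G>0$, the covariance $V$ of any locally unbiased estimator satisfies $\operatorname{Tr}GV\ge C^{(H)}$. Here

$$C^{(H)}=\min\{\operatorname{Tr}GV;\ V\text{ real},\ V\ge[\operatorname{Tr}\rho X_jX_i]_{ij},\ X_j=X_j^*,\ \operatorname{Tr}\partial_i\rho\,X_j=\delta_{ij}\}$$

is the Holevo bound [1].

Simpler bounds come from monotone metrics [2]. For $\rho>0$, an operator monotone function $P:(0,\infty)\to(0,\infty)$ with $P(1)=1$ defines the Fisher information matrix

$$J^{(P)}_{ij}=\operatorname{Tr}\partial_i\rho\,\big(\mathbf R\,P(\mathbf L\mathbf R^{-1})\big)^{-1}(\partial_j\rho),$$

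where $\mathbf L$ and $\mathbf R$ are left and right multiplication by $\rho$. The linear function $P_\beta(s)=\frac{1+\beta}2s+\frac{1-\beta}2$, $|\beta|\le1$, gives the $\beta$ logarithmic derivative ($\beta$-LD) matrix, which we write $J(\beta)$. The cases $\beta=0$ and $\beta=1$ are the SLD and RLD matrices. For $|\beta|<1$, $J(\beta)$ is defined for states of any rank.

Yamagata [3] introduced $C^{(\beta)}=\min\{\operatorname{Tr}GV;\ V\text{ real},\ V\ge J(\beta)^{-1}\}$ and proved that $\max_\beta C^{(\beta)}$ is the best bound given by one monotone metric. The main result of [3], which extends Suzuki's qubit formula [4], is that this maximum equals $C^{(H)}$ when $d=2$ and the SLDs lie in a three dimensional $\mathcal D$ invariant space. The equality has since been proved for all two-parameter models [5, 6].

For general $d$, Yamaguchi and Tajima [7, Theorem 1] proved, for states of any rank, that

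$$C^{(H)}=\inf\{\operatorname{Tr}GV;\ V\text{ real},\ V\ge J(\beta)^{-1}\text{ for all }|\beta|<1\}\tag{1.1}$$

(see also [8]). At most $\lceil d/2\rceil$ of these constraints, with endpoints included as limits, are needed for a given model and weight. They are selected by an optimal dual solution of the Holevo problem [6].

For matrices fixed in advance, the guarantees we know of are

$$C^{(H)}\le2\,C^{(0)},\qquad C^{(H)}\le\tfrac43\,C^{(1/2)}.\tag{1.2}$$

The first is from [9, 10]. The second is due to Niu, Fan and Yu [11], who also showed that optimizing $\beta$ cannot improve $4/3$ when $d\ge3$.

In this paper, we find the optimal guarantees for finitely many matrices. Put $P^\dagger(s)=sP(1/s)$, so that $J^{(P^\dagger)}=\overline{J^{(P)}}$. A *family of $N$ metrics* is a nonempty set $\mathcal P$ of at most $N$ functions that is closed under $\dagger$. Thus $k$ Fisher matrices supply a family of $2k$ metrics. A family of $\beta$-LDs is identified with a symmetric set $S=-S\subset[-1,1]$.

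Define

$$\Delta_d(\mathcal P)=\sup\big(C^{(H)}_1/C^{(H)}_0-1\big),$$

where the supremum is over all weights and all pairs of faithful $d$-parameter models that have the same $J^{(P)}$ for every $P\in\mathcal P$. Any lower bound on $C^{(H)}$ computed from these matrices loses a factor $1+\Delta_d(\mathcal P)$ in the worst case. Our results hold for every $d\ge2$.

1. Imposing $N$ Cramér–Rao inequalities jointly gives $C^{(H)}$ within the factor $\sec^2\frac\pi{2N+2}$, and this is optimal (Theorem 3.1). The cases $N=1,2$ are (1.2).
2. An explicit interpolation of the matrices gives a lower bound with far smaller error, and this bound is asymptotically optimal (Theorems 4.2, 4.3 and 5.2):
$$\inf_{S=-S,\ |S|\le N}\Delta_d(S)=(32+o(1))\,e^{-\pi\sqrt N}.\tag{1.3}$$
3. Every family of $N$ metrics satisfies $\Delta_d(\mathcal P)\ge\frac1{13}e^{-\pi\sqrt N}$. For sufficiently large $d$, the same holds when the metrics are chosen adaptively (Theorem 5.3).

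The proofs use ideas from rational approximation. Weighted Blaschke products, the node distribution of Section 4 and the averaging behind root-exponential lower bounds go back to Newman [12] and Ganelius [13]. Stahl's theorem [14] is the model for an exact constant such as (1.3). Lemma 4.1 is a linear variant of known estimates for the interpolation of Markov functions [15]. The factor 2 gained in Appendix B is an analogue of Schiefermayr's inequality [16].

The paper is arranged as follows. Section 2 reduces the problem to scalar functions. Section 3 treats joint inequalities, and Section 4 constructs the interpolated bound. Section 5 proves the converse results, and Section 6 concludes. Three estimates on Blaschke products are proved in Appendices A–C.

## 2 Scalar reduction of the Holevo bound

Let $\rho_a$ be the eigenvalues of $\rho$. In an eigenbasis,

$$J(\beta)_{ij}=\sum_{\rho_a+\rho_b>0}\frac{2\,\overline{(\partial_i\rho)_{ab}}\,(\partial_j\rho)_{ab}}{(\rho_a+\rho_b)(1+\beta t_{ab})},\qquad t_{ab}=\frac{\rho_a-\rho_b}{\rho_a+\rho_b}.$$

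Hence

$$J(\beta)=\int_{-1}^1\frac{d\mu(t)}{1+\beta t},\qquad J(-\beta)=\overline{J(\beta)},\tag{2.1}$$

where $\mu$ is a measure with positive semidefinite matrix values. For $0\ne c\in\mathbb C^d$, the function $g_c(\beta)=c^*J(\beta)c$ has the form

$$g(\beta)=\int_{-1}^1\frac{d\nu(t)}{1+\beta t}\tag{2.2}$$

with a nonzero positive measure $\nu$. We call (2.2) a *Markov function*. It is convex and continuous from $[-1,1]$ to $(0,\infty]$, so it attains its minimum.

For a set $\mathcal K$ of positive definite matrices, put

$$C[\mathcal K]=\inf\{\operatorname{Tr}GV;\ V\text{ real},\ V\ge K^{-1}\text{ for all }K\in\mathcal K\}.$$

**Lemma 2.1.** Suppose that each $K\in\mathcal K$ satisfies $K\ge J(\beta)$ for some $|\beta|<1$. Suppose also that $\inf_{K\in\mathcal K}c^*Kc\le(1+\varepsilon)\min g_c$ for all $c\neq0$. Then, for every $G$,

$$C[\mathcal K]\le C^{(H)}\le(1+\varepsilon)\,C[\mathcal K].$$

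*Proof.* A matrix feasible in (1.1) is feasible for $C[\mathcal K]$. Conversely, if $V$ is feasible for $C[\mathcal K]$, then $c^*V^{-1}c\le(1+\varepsilon)g_c(\beta)$ for all $c$ and $\beta$. Thus $(1+\varepsilon)V$ is feasible in (1.1). ∎

**Lemma 2.2.** If a Markov function $g$ is minimized at $\gamma\in[-1,1]$, then

$$g(\beta)\le g(\gamma)\Big(1+\frac{(\beta-\gamma)^2}{1-\beta^2}\Big)\qquad(|\beta|<1).$$

*Proof.* The function $t\mapsto(1+\gamma t)^2/(1+\beta t)$ is convex, so it lies below its chord on $[-1,1]$:

$$\frac{(1+\gamma t)^2}{1+\beta t}\le\frac{(1-2\gamma\beta+\gamma^2)(1+\gamma t)+(\gamma-\beta)(1-\gamma^2)\,t}{1-\beta^2}.$$

Divide by $(1+\gamma t)^2$ and integrate. If $|\gamma|<1$, the last term gives a multiple of $g'(\gamma)=0$. If $|\gamma|=1$, that term is absent. ∎

The converse results need models with a prescribed Markov function. Put

$$k_P(t)=\Big[(1-t)\,P\Big(\frac{1+t}{1-t}\Big)\Big]^{-1}.$$

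Then $k_{P_\beta}(t)=1/(1+\beta t)$ and $k_{P^\dagger}(t)=k_P(-t)$.

**Lemma 2.3.** Let $\nu=\sum_{a=1}^nm_a\delta_{t_a}$ with $m_a>0$ and $|t_a|<1$, and let $g$ be its Markov function. There is a faithful two-parameter model for which

$$J^{(P)}=\Big(\int k_P\,d\nu\Big)cc^*+\Big(\int k_{P^\dagger}\,d\nu\Big)\bar c\,\bar c^{\,*},\qquad c=\tfrac1{\sqrt2}(1,i)^{\mathsf T}.\tag{2.3}$$

For $G=I$, its Holevo bound is $C^{(H)}=2/\min g$.

*Proof.* With Pauli matrices $\sigma_j$, take

$$\rho_\theta=\bigoplus_{a=1}^n\frac1{2n}\Big(I+t_a\sigma_3+\sqrt{nm_a}\,(\theta^1\sigma_1+\theta^2\sigma_2)\Big)$$

near $\theta=0$. In each block, $\sum_jc_j\partial_j\rho$ is a multiple of $|0\rangle\langle1|$, and (2.3) follows from the definition of $J^{(P)}$. A matrix $V$ feasible in (1.1) satisfies $\frac12\operatorname{Tr}V=c^*Vc\ge1/g(\beta)$ for all $|\beta|<1$. The matrix $I/\min g$ is feasible. ∎

We can also take direct sums of these models with separate parameters, absorbing the normalization of the state into the scale of the parameters. The Fisher matrices are then block diagonal, and for $G=I$ the bounds add over the blocks.

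A one-parameter block of commuting states has the same $J^{(P)}$ for all $P$, and this value can be made arbitrarily large. Every two-parameter example therefore extends to any $d>2$ with an arbitrarily small change in the bounds.

## 3 Joint logarithmic derivative bound

The direct way to use a family $\mathcal P$ is to impose all its inequalities on one covariance matrix. We write $C^{[\mathcal P]}=C[\{J^{(P)};P\in\mathcal P\}]$.

**Theorem 3.1.** Let $S=\{\cos\frac{j\pi}{N+1};\ j=1,\dots,N\}$. For every model and weight,

$$C^{[S]}\le C^{(H)}\le\sec^2\!\Big(\frac\pi{2N+2}\Big)\,C^{[S]}.$$

For no $d\ge2$ does any family of $N$ metrics satisfy the upper inequality with a smaller constant.

*Proof.* Let $0<\alpha<\pi/2$ and $\beta=\cos\omega$ with $\omega\in[0,\pi]$. Write $\gamma\in[-1,1]$ as $\gamma=\cos\psi/\cos\alpha$ with $\psi\in[\alpha,\pi-\alpha]$. Then

$$(\beta-\gamma)^2\le(1-\beta^2)\tan^2\alpha\iff\cos(\omega+\alpha)\le\cos\psi\le\cos(\omega-\alpha)\iff|\psi-\omega|\le\alpha.\tag{3.1}$$

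For $\alpha=\pi/(2N+2)$, the intervals of radius $\alpha$ centered at $2j\alpha$, $j=1,\dots,N$, cover $[\alpha,\pi-\alpha]$. Lemma 2.2 therefore gives $\min_Sg_c\le\sec^2\alpha\cdot\min g_c$, and Lemma 2.1 applies.

For the converse, let $\mathcal P$ be a family of $N$ metrics. As observed in [3], concavity gives $P\le P_{\beta_P}$ with $\beta_P=2P'(1)-1\in[-1,1]$. Hence $k_P(t)\ge1/(1+\beta_Pt)$.

If $\alpha<\pi/(2N+2)$, then $N$ intervals of radius $\alpha$ cannot cover $(\alpha,\pi-\alpha)$. By (3.1), some $\gamma\in(-1,1)$ satisfies $(\beta_P-\gamma)^2>(1-\beta_P^2)\tan^2\alpha$ for all $P\in\mathcal P$. For $|\gamma|<r<1$, take

$$\nu=\tfrac12(1+\gamma)^2\delta_r+\tfrac12(1-\gamma)^2\delta_{-r},\qquad g(\beta)=1+\frac{(r\beta-\gamma)^2}{1-r^2\beta^2}.$$

The model of Lemma 2.3 has $C^{(H)}=2$ and $C^{[\mathcal P]}\le2/\min_Pg(\beta_P)$. For $r$ close to 1, their ratio exceeds $\sec^2\alpha$. ∎

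**Example 3.2.** The two matrices $J(\cos\frac\pi5)$ and $J(\cos\frac{2\pi}5)$ form a family with $N=4$. They determine the Holevo bound of every model within the factor $2-2/\sqrt5<1.106$.

## 4 Interpolated logarithmic derivative bound

The error in Theorem 3.1 decreases only like $N^{-2}$. We now derive further Cramér–Rao inequalities from the same kind of data.

Use the coordinates $\beta=\tanh u$ and $z=e^u$. For a finite set $T\subset(-1,1)$, define

$$b_T(\beta)=B_T(u)=\prod_{w\in T}\tanh\frac{u-u_w}2=\prod_{w\in T}\frac{z-e^{u_w}}{z+e^{u_w}},\qquad u_w=\operatorname{artanh}w.$$

As a function of $z$, this is a Blaschke product of the right half-plane. Replacing $z$ by $-z$ turns it into its reciprocal.

**Lemma 4.1.** For $\gamma\in(-1,1)\setminus T$, put

$$\eta=|b_T(\gamma)|,\qquad a_w=\frac{b_T(\gamma)}{(1+\eta)^2\,b_T'(w)\,(\gamma-w)}\quad(w\in T).$$

Then, for all $t\in[-1,1]$,

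$$\frac{1-4\eta}{1+\gamma t}\le\sum_{w\in T}\frac{a_w}{1+wt}\le\frac1{1+\gamma t}.$$

*Proof.* The function $A=\frac12(b_T+1/b_T)$ is even in $z$, so it is rational in $\beta=(z^2-1)/(z^2+1)$. Its poles are the points $w\in T$. They are simple, with residues $1/(2b_T'(w))$.

If $\beta$ is real with $|\beta|\ge1$, or $\beta=\infty$, then $z\in i\mathbb R\cup\{\infty\}$. At these points $|b_T|=1$ and $A\in[-1,1]$. Partial fractions give

$$\sum_{w\in T}\frac1{2b_T'(w)(\gamma-w)(1+wt)}=\frac{A(\gamma)-A(-1/t)}{1+\gamma t}.$$

Multiply by $2b_T(\gamma)/(1+\eta)^2$. The numerator on the right becomes

$$\frac{1+\eta^2-2b_T(\gamma)A(-1/t)}{(1+\eta)^2},$$

which lies between $(1-\eta)^2/(1+\eta)^2\ge1-4\eta$ and $1$. ∎

We apply this lemma to a divided difference of $J$. Doing so produces an extra factor of order $1-\gamma^2$ in the error, which controls the endpoints.

Let $S\subset(-1,1)$ be finite and symmetric, with largest element $\tanh u_{\max}>0$. Take $\gamma=\tanh u\notin S$ with $0<u<u_{\max}$. Let $\xi=\tanh(u+x)$ be the smallest element of $S$ above $\gamma$; this defines $x=x(u)>0$. Put

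$$T=(S\setminus\{\xi\})\cup\{-\gamma\},\qquad\lambda=\frac{\xi-\gamma}{2\gamma},\tag{4.1}$$

and let $\eta$ and $a_w$ be as in Lemma 4.1. The factor of $b_T(\gamma)$ belonging to $-\gamma$ is $\tanh u=\gamma$. Also $\xi-\gamma=\sinh x/(\cosh u\cosh(u+x))$. Therefore

$$\lambda\eta=\frac{\xi-\gamma}{2\tanh(x/2)}\,|B_S(u)|=\frac{\cosh^2(x/2)}{\cosh u\,\cosh(u+x)}\,|B_S(u)|.\tag{4.2}$$

By (2.1),

$$Q(\beta):=\frac{(\beta+\gamma)J(\beta)-(\xi+\gamma)J(\xi)}{\beta-\xi}=\int\frac1{1+\beta t}\cdot\frac{1-\gamma t}{1+\xi t}\,d\mu(t).\tag{4.3}$$

The measure on the right is again positive semidefinite. Since $Q(-\gamma)=J(\xi)$, every $Q(w)$ with $w\in T$ is a known combination of the matrices $J(\beta)$, $\beta\in S$.

At $\beta=\gamma$, (4.3) reads $J(\gamma)=(1+\lambda)J(\xi)-\lambda Q(\gamma)$. We define

$$\hat J(\gamma)=(1+\lambda)J(\xi)-\lambda\sum_{w\in T}a_wQ(w).\tag{4.4}$$

Its coefficients depend only on $S$ and $\gamma$. Integrating Lemma 4.1 against the measure in (4.3) gives

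$$J(\gamma)\le\hat J(\gamma)\le J(\gamma)+4\lambda\eta\,Q(\gamma).\tag{4.5}$$

In particular, $V\ge\hat J(\gamma)^{-1}$ is a valid Cramér–Rao inequality.

Let $\mathcal K_S$ consist of the matrices $J(\beta)$ for $\beta\in S$, all the matrices $\hat J(\gamma)$, and their complex conjugates. We call $\hat C^{[S]}=C[\mathcal K_S]$ the *interpolated logarithmic derivative bound*. It is a convex minimization over $d\times d$ matrices, and it depends on the model only through $J(\beta)$, $\beta\in S$.

**Theorem 4.2.** For every model, of any rank, and every weight,

$$\hat C^{[S]}\le C^{(H)}\le(1+\varepsilon(S))\,\hat C^{[S]},$$

where

$$\varepsilon(S)=\max\Big\{e^{-2u_{\max}},\ \sup_{0<u<u_{\max}}(1+e^{x(u)})^2\operatorname{sech}^2u\,|B_S(u)|\Big\}.$$

The expression in the supremum is zero at points of $S$. In particular, $\Delta_d(S)\le\varepsilon(S)$ for all $d$.

*Proof.* We check the hypothesis of Lemma 2.1. Let $g=g_c$ be minimized at $\gamma$. Replacing $c$ by $\bar c$ if necessary, we may assume $\gamma\ge0$. The case $\gamma\in S$ is immediate.

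If $\gamma>\xi_0:=\tanh u_{\max}$, then Lemma 2.2 gives

$$g(\xi_0)\le g(\gamma)\Big(1+\frac{1-\xi_0}{1+\xi_0}\Big)=g(\gamma)\,(1+e^{-2u_{\max}}).$$

If $0<\gamma<\xi_0$ and $\gamma\notin S$, then (4.3) and Lemma 2.2 give

$$c^*Q(\gamma)c=\frac{(\xi+\gamma)g(\xi)-2\gamma g(\gamma)}{\xi-\gamma}\le g(\gamma)\,\frac{1-\gamma^2}{1-\xi^2}=g(\gamma)\,\frac{\cosh^2(u+x)}{\cosh^2u}.$$

Combine this with (4.2), (4.5) and $\cosh(u+x)\le e^x\cosh u$. We obtain

$$\frac{c^*\hat J(\gamma)c}{g(\gamma)}-1\le4e^x\cosh^2(x/2)\operatorname{sech}^2u\,|B_S(u)|=(1+e^x)^2\operatorname{sech}^2u\,|B_S(u)|.$$

Finally, suppose that the minimizer is $0\notin S$. Let $\gamma\downarrow0$ in (4.5). The expression (4.2) is continuous at $u=0$, and $c^*Q(\gamma)c\to g(\xi)\le g(0)/(1-\xi^2)$. The same estimate thus holds in the limit. ∎

It remains to choose $S$. For $m\ge1$, let

$$S_m=\big\{\pm\tanh\big(U-\pi\sqrt{j/2}\big);\ j=0,\dots,m\big\},\qquad U=\pi\sqrt{m/2}.$$

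This set has $2m+1$ elements.

**Theorem 4.3.** There is an absolute constant $C_0$ such that $\varepsilon(S_m)\le C_0e^{-\pi\sqrt{2m}}$ for all $m$. Moreover, for each $\delta>0$ and all large $m$, adding a number of points depending only on $\delta$ gives a symmetric set $S$ with $\varepsilon(S)\le(32+\delta)e^{-\pi\sqrt{2m}}$. Consequently,

$$\inf_{S=-S,\ |S|\le N}\varepsilon(S)\le(32+o(1))\,e^{-\pi\sqrt N}.$$

The first two assertions are proved in Appendix A. The last follows because $\sqrt N-\sqrt{N-O(1)}\to0$.

## 5 Models with the same Fisher information matrices

We first show that the error term of Theorem 4.2 reflects an actual ambiguity in the data.

**Lemma 5.1.** Let $S$, $\gamma=\tanh u$ and $x$ be as in Section 4. There are Markov functions $g_+$ and $g_-$ with finitely supported measures such that $g_+=g_-$ on $S$, $g_+$ is minimized at $\gamma$, and

$$\frac{g_+(\gamma)}{g_-(\gamma)}\ge1+(1+e^{-x})^2\tanh^2u\,\operatorname{sech}^2u\,|B_S(u)|.$$

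*Proof.* Use the notation (4.1), and put $\sigma=\operatorname{sign}b_T(\gamma)$. Define

$$q_\pm(\beta)=\sqrt{\frac{1-\gamma^2}{1-\beta^2}}\;\frac{1\mp\sigma b_T(\beta)}{1\pm\sigma b_T(\beta)}.$$

The second factor is an odd rational function of $z$ with positive real part on $\operatorname{Re}z>0$. By Foster's reactance theorem [17], such a function is a finite nonnegative combination of $z$, $1/z$ and functions $z/(z^2+s)$ with $s>0$. Multiplication by $(1-\beta^2)^{-1/2}=(z+1/z)/2$ turns these into

$$\frac1{1-\beta},\qquad\frac1{1+\beta},\qquad\frac1{1+s+(1-s)\beta}.$$

Thus $q_\pm$ are Markov functions with finitely supported measures. They agree on $T$, and $q_\pm(-\gamma)=1$.

Multiplying their measures by $(1+\xi t)/(1-\gamma t)$ produces the Markov functions

$$g_\pm(\beta)=\frac{(\beta-\xi)q_\pm(\beta)+\xi+\gamma}{\beta+\gamma},$$

which agree on $S$. Since $q_\pm(\gamma)=(1\mp\eta)/(1\pm\eta)$ and $\lambda\le(1-\gamma)/(2\gamma)$,

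$$g_+(\gamma)-g_-(\gamma)\ge4\lambda\eta,\qquad q_+(\gamma)\le1\le g_+(\gamma)\le1+\lambda\le1/\gamma.$$

We now move the minimum of $g_+$ to $\gamma$. Every Markov function $q$ satisfies $q'(\gamma)\ge-q(\gamma)$, because $t/(1+\gamma t)\le1$. Therefore

$$-\frac1\gamma\le g_+'(\gamma)=\frac{q_+(\gamma)-g_+(\gamma)}{2\gamma}-\lambda q_+'(\gamma)\le\lambda.$$

Add the same term to both $g_+$ and $g_-$ so that $g_+'(\gamma)$ becomes zero. If $g_+'(\gamma)>0$, use a multiple of $1/(1+\beta)$, whose value at $\gamma$ is $(1+\gamma)g_+'(\gamma)$. Otherwise use a multiple of $1/(1-\beta)$, whose value at $\gamma$ is $(1-\gamma)|g_+'(\gamma)|$.

In both cases the added value is at most $(1-\gamma)/\gamma$. The new $g_+$ is minimized at $\gamma$ by convexity, and $g_+(\gamma)\le(2-\gamma)/\gamma\le\gamma^{-2}$. Hence $g_+(\gamma)/g_-(\gamma)\ge1+4\lambda\eta\gamma^2$. The claim follows from (4.2) and $\cosh(u+x)\le e^x\cosh u$. ∎

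**Theorem 5.2.** For every $d\ge2$, uniformly over nonempty symmetric sets $S\subset[-1,1]$ with at most $N$ points,

$$\Delta_d(S)\ge(32-o(1))\,e^{-\pi\sqrt N}.$$

Together with Theorems 4.2 and 4.3, this proves (1.3).

*Proof.* Put $U=\frac\pi2\sqrt N$, choose $r\in(\tanh U,1)$, and apply Lemma 5.1 to $S'=rS\cup\{\pm r\}$.

The functions $\beta\mapsto g_\pm(r\beta)$ agree on $S$, and their measures are supported in $[-r,r]$. Lemma 2.3 turns them into faithful models with the same $J(\beta)$ for $\beta\in S$. Since $\gamma<r$, the ratio of their Holevo bounds is at least $g_+(\gamma)/g_-(\gamma)$. Thus

$$(1+e^{-x(u)})^2\tanh^2u\,\operatorname{sech}^2u\,|B_{S'}(u)|\le\Delta_d(S)\qquad(0<u\le U).\tag{5.1}$$

Appendix B shows that (5.1) and $|S'|\le N+2$ imply the assertion. ∎

Next we allow arbitrary monotone metrics.

**Theorem 5.3.**

(i) For every $d\ge2$ and every family $\mathcal P$ of $N$ metrics, $\Delta_d(\mathcal P)\ge\frac1{13}e^{-\pi\sqrt N}$.

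(ii) For each $k\ge1$ there is a $d$ with the following property. Consider any deterministic procedure that chooses $k$ monotone metrics successively, each after seeing the previous Fisher matrices. It receives identical answers on two faithful $d$-parameter models whose Holevo bounds for $G=I$ differ by a factor of at least $1+\frac1{13}e^{-\pi\sqrt{2k}}$.

*Proof.* Let $\Phi_N$ be the set of step functions on $[-1,1]$ with values $\pm1$ and at most $N$ sign changes. For $0<r\le1$, put

$$\Lambda^r_\varphi(\gamma)=(1-\gamma^2)\Big|\int_{-r}^r\frac{\varphi(t)\,dt}{1+\gamma t}\Big|.$$

Appendix C gives a probability measure $p$ on $(-1,1)$, depending only on $N$, such that

$$\int\Lambda^1_\varphi\,dp\ge\tfrac13e^{-\pi\sqrt N}\qquad(\varphi\in\Phi_N).\tag{5.2}$$

The functions $\Lambda^1_\varphi$ are bounded by 4 and are equicontinuous on compact subintervals. Also $|\Lambda^r_\varphi-\Lambda^1_\varphi|\le4(1-r)$. We can therefore fix $r<1$ and a finitely supported probability measure $\sum_ip_i\delta_{\gamma_i}$, both depending only on $N$, such that

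$$\sum_ip_i\,\frac{\Lambda^r_\varphi(\gamma_i)}{2+2/r}\ge\frac{e^{-\pi\sqrt N}}{12.5}\qquad(\varphi\in\Phi_N).\tag{5.3}$$

For $\gamma\ge0$, put

$$D=-(1-\gamma^2)\int_{-r}^r\frac{t\,dt}{(1+\gamma t)^2}.$$

Since $(1-\gamma^2)\int_{-1}^1(1+\gamma t)^{-2}dt=2$, we have $0\le D\le2$. Let $\nu_0$ be the measure $(1-\gamma^2)\,dt$ on $[-r,r]$, plus an atom of mass $D(1+\gamma r)^2/r$ at $r$. Its Markov function satisfies

$$g_0'(\gamma)=0,\qquad g_0(\gamma)\le2-\gamma D+D(1+\gamma r)/r\le2+2/r.$$

For $\gamma<0$, reflect this construction.

The Hobby–Rice theorem [18] states that any $N$ integrable real functions on an interval are annihilated by a $\pm1$-valued step function with at most $N$ sign changes. Choose $\varphi\in\Phi_N$ with $\int_{-r}^r\varphi\,k_P\,dt=0$ for all $P\in\mathcal P$.

Put $\nu_1=\nu_0\pm(1-\gamma^2)\varphi\,dt$ on $[-r,r]$, with the sign chosen so that $g_1(\gamma)=g_0(\gamma)-\Lambda^r_\varphi(\gamma)$. This measure is positive, and it gives each $k_P$ the same integral as $\nu_0$ does.

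By Carathéodory's theorem, each of $\nu_0,\nu_1$ can be replaced by a finitely supported measure on $[-r,r]$ without changing the integrals of the $k_P$, of $1/(1+\gamma t)$, or of $t/(1+\gamma t)^2$. Lemma 2.3 then gives two faithful models with the same $J^{(P)}$ for $P\in\mathcal P$, and

$$\frac{C_1^{(H)}}{C_0^{(H)}}\ge\frac{g_0(\gamma)}{g_1(\gamma)}\ge1+\frac{\Lambda^r_\varphi(\gamma)}{2+2/r}.\tag{5.4}$$

For (i), choose $\gamma=\gamma_i$ for which $\Lambda^r_\varphi(\gamma_i)$ is largest, and use (5.3). The extension to $d>2$ was described after Lemma 2.3.

For (ii), let $N=2k$ and take one two-parameter block for each $\gamma_i$. Scale its measure $\nu_0$ so that $2/g_0(\gamma_i)=p_i$. Answer each query with the block diagonal matrix obtained from (2.3) and these measures.

After the last query, let $\mathcal P$ consist of the queried functions and their images under $\dagger$. Perform the construction above in every block, scaling $\nu_1$ in the same way. Both resulting models reproduce all the answers. The first has Holevo bound 1. By (5.3) and (5.4), the second has Holevo bound at least $1+e^{-\pi\sqrt N}/12.5$. ∎

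## 6 Conclusion

We determined how much of the Holevo bound is contained in finitely many Fisher information matrices chosen in advance. To guarantee relative accuracy $\varepsilon$ by imposing their Cramér–Rao inequalities jointly, $(1+o(1))\,\pi/(4\sqrt\varepsilon)$ matrices are necessary and sufficient. With interpolation, the number falls to

$$(1+o(1))\,\frac{\log^2(1/\varepsilon)}{2\pi^2}.$$

This number does not depend on $d$ or on the Hilbert space, and no other monotone metrics reduce it asymptotically.

For $\beta$-LDs the optimal error is $(32+o(1))e^{-\pi\sqrt N}$. For arbitrary monotone metrics we obtained the optimal order, and we leave open the constant between $1/13$ and $32$.

## Appendix A: Proof of Theorem 4.3

All three appendices use the kernel

$$\kappa(y)=\log\coth\frac{|y|}2=2\sum_{k\text{ odd}}\frac{e^{-k|y|}}k.$$

For $y\ne0$, it satisfies $\kappa''\ge\kappa>0$ and $|\kappa'|=1/\sinh|y|$. Its integral over $\mathbb R$ is $\pi^2/2$. By definition, $-\log|B_S(u)|=\sum_{w\in S}\kappa(u-u_w)$.

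Put $y_j=\pi\sqrt{j/2}$. The points $\pm(U-y_j)$ divide $[-U,U]$ into gaps. Let $h(v)$ be the length of the gap containing $v$. From $y_j^2-y_{j-1}^2=\pi^2/2$ we get

$$\frac1{h(v)}\ge\frac4{\pi^2}(U-|v|)-\frac2{\pi^2}h(v),\qquad h(v)\le\min\Big\{\frac\pi{\sqrt2},\ \frac{\pi^2}{2(U-|v|)}\Big\}.$$

Fix $u\in(0,U)$ that is not a node. For a gap $I$, let $E_I$ be the average of $\kappa(u-\cdot)$ over the two endpoints of $I$, minus its mean over $I$. Convexity gives $E_I\ge0$ when $u\notin I$.

Suppose that $u$ divides its own gap $I$ into lengths $sh$ and $(1-s)h$. Since

$$\int_0^y(\kappa(v)-\kappa(y))\,dv=\int_0^y\frac{v\,dv}{\sinh v}\le y,$$

we have

$$E_I\ge(\tfrac12-s)\big(\kappa(sh)-\kappa((1-s)h)\big)-1\ge-1.\tag{A.1}$$

Summing over the gaps gives

$$-\log|B_{S_m}(u)|\ge\sum_IE_I+\int_{-U}^U\frac{\kappa(u-v)}{h(v)}\,dv\ge\sum_IE_I+2(U-u)-e_1-e_2,\tag{A.2}$$

where

$$e_1=\frac4{\pi^2}\int_{\mathbb R}\kappa(y)\,(|u+y|-u)\,dy,\qquad e_2=\frac2{\pi^2}\int_{-U}^U\kappa(u-v)\,h(v)\,dv.$$

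Both $e_1$ and $e_2$ are bounded by absolute constants. We also have $\operatorname{sech}^2u\le4e^{-2u}$, $x\le\pi/\sqrt2$ and $u_{\max}=U$. Hence $\varepsilon(S_m)\le C_0e^{-2U}$, which is the first assertion.

Now consider any sequence along which $u\to\infty$ and $U-u\to\infty$. Then $e_1,e_2,x\to0$. We claim that

$$\liminf\sum_IE_I\ge-\log2.$$

Passing to a subsequence, we may assume that $s$ converges. If its limit is $0$ or $1$, the term (A.1) tends to $+\infty$.

Otherwise, denote the limit again by $s$ and fix $k$. Consider the gap containing $u$ and the $k$ gaps on each side of it. Their lengths tend to zero, and the ratios of these lengths tend to one. Since $\kappa(y)=\log(2/|y|)+o(1)$ as $y\to0$, their total contribution tends to

$$-\sum_{j=-k}^{k+1}\log|j-s|+\tfrac12\log\big((k+s)(k+1-s)\big)+\int_{-k-s}^{k+1-s}\log|y|\,dy.$$

As $k\to\infty$, Stirling's formula shows that this converges to

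$$\log\frac{\Gamma(s)\Gamma(1-s)}{2\pi}=-\log(2\sin\pi s)\ge-\log2.$$

All the other $E_I$ are nonnegative, so the claim follows.

By (A.2), along every such sequence,

$$\limsup\ e^{2U}(1+e^x)^2\operatorname{sech}^2u\,|B_{S_m}(u)|\le4\cdot4\cdot2=32.$$

Given $\delta>0$, there is therefore an $L$ such that this expression is at most $32+\delta$ whenever $L\le u\le U-L$.

Choose $n$ with $C_0\tanh^n(L/2)\le32$. Add $n$ new nodes in each of $(0,L)$ and $(U-L,U)$, together with their reflections. This increases neither $x$ nor $|B|$. On those two intervals it multiplies $|B|$ by at most $\tanh^n(L/2)$. The second assertion follows. ∎

## Appendix B: Completion of the proof of Theorem 5.2

Write $\Delta=\Delta_d(S)$ and $U=\frac\pi2\sqrt N$. We may assume $\Delta\le32e^{-2U}$. Fix $\delta>0$ and put

$$W=\frac{\Delta}{(1+e^{-\delta})^2},\qquad f(u)=\frac{\tanh^2u\,\operatorname{sech}^2u\,B_{S'}(u)}W.$$

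The function $|f|$ is even. By (5.1), $|f|\le4$ on $[-U,U]$, and $|f(u)|\le1$ if $0<u\le U$ and $x(u)\le\delta$. All error terms below are uniform in $S$ for fixed $\delta$.

We first show that $\mathcal B=\{u\in[-U,U];\ |f(u)|>1\}$ has measure $o(U)$. On $[1,U-\sqrt U]$, the bound $|f|\le4$ gives $\log|B_{S'}|\le-\sqrt U$ for large $U$. Both $\log\tanh u$ and $\log\operatorname{sech}u$ are concave there, and $\kappa''\ge\kappa$. Hence, between nodes in this range,

$$(\log|f|)''\le\log|B_{S'}|\le-\sqrt U.$$

In each gap, the part of this range where $0<\log|f|\le\log4$ is thus an interval of length $O(U^{-1/4})$. Only gaps longer than $\delta$ can meet $\mathcal B$, and there are $O(U)$ of them. Therefore $|\mathcal B|=O(U^{3/4})$.

As a function of $z=e^u$, $f$ is rational of degree at most $N+10$ and has no poles in $\operatorname{Re}z>0$. A zero $a$ in this half-plane has Green function $\log|(z+\bar a)/(z-a)|\le\kappa(u-\log|a|)$ for real $u$. For real $y$, the Poisson–Jensen formula gives

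$$\int_{-U}^U\log|f(u)-y|\,du\ge\int_{-U}^U\!\int_{\mathbb R}\frac{\operatorname{sech}(u-v)}\pi\log\Big|f\big(v+\tfrac{i\pi}2\big)-y\Big|\,dv\,du-\frac{(N+10)\pi^2}2.\tag{B.1}$$

We average (B.1) over $y\in[-1,1]$ with the arcsine law. The potential

$$\Psi(\zeta)=\int_{-1}^1\frac{\log|\zeta-y|\,dy}{\pi\sqrt{1-y^2}}$$

equals $-\log2$ on $[-1,1]$, and it is at most $\log5$ for $|\zeta|\le4$. The averaged left side is therefore at most $-2U\log2+o(U)$.

Next, $\Psi\ge-\log2$ everywhere, and $\Psi(\zeta)\ge\log(|\zeta|-1)$ for $|\zeta|>1$. Hence

$$\Psi(\zeta)\ge\log|\zeta|-\min\{\log3,\ 3/|\zeta|\}.$$

On the boundary $|B_{S'}|=1$, so

$$\Big|f\big(v+\tfrac{i\pi}2\big)\Big|=\frac{\coth^2v}{W\sinh^2v}\ge\frac{\operatorname{sech}^2v}W\ge\frac{e^{2(U-|v|)}}{32}.$$

The correction $\min\{\log3,\ 96e^{-2(U-|v|)}\}$ contributes $O(1)$ to the double integral. The functions $\log\operatorname{sech}^2v-\log4+2|v|$ and $\frac1\pi\int\operatorname{sech}(u-v)|v|\,dv-|u|$ are integrable on $\mathbb R$. Since $N\pi^2/2=2U^2$, the averaged right side of (B.1) is at least

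$$2U\log(4/W)-4U^2-O(1).$$

Comparing the two sides gives $\log(8/W)\le2U+o(1)$. Thus

$$\Delta\ge\big(8(1+e^{-\delta})^2-o(1)\big)\,e^{-\pi\sqrt N}.$$

Letting $\delta\to0$ completes the proof. ∎

## Appendix C: Proof of (5.2)

With $\gamma=\tanh u$ and $t=-\tanh v$,

$$\Lambda(u):=\Lambda^1_\varphi(\gamma)=\operatorname{sech}u\,\Big|\int_{\mathbb R}\operatorname{sech}(u-v)\operatorname{sech}v\;\varphi\,dv\Big|.$$

Let $v_1,\dots,v_n$, with $n\le N$, be the sign changes of $\varphi$. For $a\in\mathbb R$, put

$$B(v)=\prod_j\tanh\frac{v-v_j}2,\qquad H(v)=\pm B(v)\operatorname{sech}^4\frac{v-a}2,$$

with the sign chosen so that $\varphi H\ge0$ on $\mathbb R$.

The function $H$ is bounded and analytic on $|\operatorname{Im}v|\le\pi/2$, and $|H(u+\frac{i\pi}2)|=4\operatorname{sech}^2(u-a)$. Poisson's formula reads

$$H(v)=\frac1\pi\int\operatorname{sech}(u-v)\operatorname{Re}H\big(u+\tfrac{i\pi}2\big)\,du.$$

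Multiplying by $\varphi\operatorname{sech}v$ and integrating gives

$$\int|B(v)|\operatorname{sech}v\,\operatorname{sech}^4\frac{v-a}2\,dv\le\frac4\pi\int\Lambda(u)\cosh u\,\operatorname{sech}^2(u-a)\,du.$$

After division by $4\cosh a$, the right side is the mean of $\Lambda$ under the probability density $\cosh u\operatorname{sech}^2(u-a)/(\pi\cosh a)$. Let $p$ be the mixture of these densities with $a$ uniform on $[-U,U]$, where $U=\frac\pi2\sqrt N$. Let $y$ be independent of $a$, with density $\frac38\operatorname{sech}^4(y/2)$. Then

$$\int\Lambda\,dp\ge\tfrac23\,\mathbb E\big[\,|B(a+y)|\operatorname{sech}(a+y)\operatorname{sech}a\,\big].$$

The density of $a+y$ is at most $1/(2U)$, so

$$\mathbb E\log|B(a+y)|\ge-\frac{N\pi^2}{4U}=-U.$$

Also $\mathbb E\log\cosh a\le U/2$. Using $\cosh(a+y)\le e^{|a|}\cosh y$ and $\mathbb E\cosh y=2$, we get $\mathbb E\log\cosh(a+y)\le U/2+\log2$. Jensen's inequality now gives $\int\Lambda\,dp\ge\frac13e^{-2U}$, which is (5.2). ∎
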